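\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\title{A note on Steinberg varieties of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $Y\to X$ be a projective symplectic resolution over $\C$. The fiber product $Y\times_X Y$, with its reduced structure, is called the Steinberg variety. Since the resolution is semismall ([Nam], [Ka, Theorem 1.9]), no irreducible component has dimension greater than $\dim Y$. The question we study is whether a component of smaller dimension can occur. Semismallness does not prevent this: a small resolution of the 3-dimensional node gives a component $\mathbf P^1\times\mathbf P^1$.

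For $Y=T^*(G/P)$ the Steinberg variety is a union of conormal bundles, so it is Lagrangian (cf.\ [CG]). Nakajima proved that it is Lagrangian for quiver varieties of Dynkin type, and obtained a partial result for other graphs without loops ([Nak 2, \S 7]; see also [Gi, \S 7]). As far as we know, the question has remained open for wild quivers. We answer it here for all quivers. We do not settle it for an arbitrary symplectic resolution.

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Add a reverse arrow $a^*$ for each arrow $a$, and fix $\lambda\in\C^I$. A {\em module} is a finite dimensional representation $x$ of the doubled quiver such that
$$\sum_{a\in Q}(x_ax_{a^*}-x_{a^*}x_a)=\lambda .$$
For dimension vectors $\alpha,\beta$ we put
$$(\alpha,\beta)=2\,\alpha\cdot\beta-\sum_{a\in Q}\bigl(\alpha_{t(a)}\beta_{h(a)}+\alpha_{h(a)}\beta_{t(a)}\bigr),
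\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha),$$
where $\alpha\cdot\beta=\sum\alpha_i\beta_i$. For $\theta\in\mathbf Z^I$, let $\M(\alpha,\theta)$ be the moduli space of $\theta$-semistable modules of dimension $\alpha$ ([Ki], [Nak 1]). Its stable locus $\M^s(\alpha,\theta)$, if non-empty, is smooth of pure dimension $2p(\alpha)$. It has a symplectic form, obtained by reduction from $\sum_{a\in Q}\operatorname{tr}(dx_a\wedge dx_{a^*})$.

Fix $\zeta\in\mathbf Z^I$. The $\zeta$-semistable modules form an abelian category $\A$ of finite length, which is closed under extensions. Its simple objects are the $\zeta$-stable modules. Two objects give the same point of $\M(\alpha,\zeta)$ exactly when they have the same composition factors in $\A$ ([Ki]). If $\zeta=0$, then $\A$ consists of all modules.

For $1\le i\le r$, let $Y_i$ be an open subset of some $\M^s(\alpha_i,\theta_i)$ whose points are objects of $\A$. Suppose that
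$$\alpha_1+\dots+\alpha_s=\alpha_{s+1}+\dots+\alpha_r=\alpha .$$
Put $Y=Y_1\times\dots\times Y_s$ and $Y'=Y_{s+1}\times\dots\times Y_r$, and write $\omega$, $\omega'$ for their symplectic forms. Direct sums define morphisms from $Y$ and $Y'$ to $X=\M(\alpha,\zeta)$.
\vspace{0.2cm}

{\bf Theorem}. {\em Every irreducible component of $Z=Y\times_XY'$ is a Lagrangian subvariety of $(Y\times Y',\omega-\omega')$.}
\vspace{0.2cm}

Let $\M(v,w)\to\M_0(v,w)$ be Nakajima's quiver varieties. As in [Nak 2], let $Z(v^1,v^2;w)$ be the fiber product of $\M(v^1,w)$ and $\M(v^2,w)$ over $\M_0(v^1+v^2,w)$, the maps being given by extension by zero.
\vspace{0.2cm}

{\bf Corollary 1}. {\em For every quiver, $\M(v,w)\times_{\M_0(v,w)}\M(v,w)$ is Lagrangian. For every quiver without loops, all the varieties $Z(v^1,v^2;w)$ are Lagrangian.}
\vspace{0.15cm}

{\em Proof of Corollary 1}. Add a vertex $\infty$ and $w_i$ arrows from $\infty$ to $i$, and take $\lambda=0$, $\zeta=0$. Then $\M(v,w)=\M^s((1,v),\theta)$ for a suitable $\theta$, and $\M_0(v,w)=\M((1,v),0)$ ([CB 2, Introduction]). The first assertion is the case $r=2$ of the theorem. If there is no loop at $i$, the one-dimensional module at $i$ is the only point of its moduli space. Extension by zero adds such modules as direct summands. So the second assertion is the case in which all but two of the $Y_i$ are points. Q.E.D.
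\vspace{0.2cm}

There is also a consequence for compact symplectic manifolds. On a projective K3 surface, let $v$ be the Mukai vector of a pure one-dimensional sheaf with non-zero Euler characteristic, and assume that $v$ is primitive. Let $H_0$ be any polarization, and let $H$ lie in a $v$-chamber whose closure contains $H_0$. There is a morphism $M_H(v)\to M_{H_0}(v)$ between the moduli spaces of semistable sheaves.
\vspace{0.2cm}

{\bf Corollary 2}. {\em The variety $M_H(v)\times_{M_{H_0}(v)}M_H(v)$ has pure dimension $\dim M_H(v)$.}
\vspace{0.15cm}

{\em Proof of Corollary 2}. The assertion is local on $M_{H_0}(v)$ in the analytic topology. By [AS, Theorem 1.1], the morphism is locally on the base isomorphic to a morphism $\M(\alpha,\theta)\to\M(\alpha,0)$, for some quiver and a generic $\theta$. Here $\alpha$ is primitive because $v$ is, so $\M(\alpha,\theta)=\M^s(\alpha,\theta)$ and the theorem applies. Q.E.D.
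\vspace{0.2cm}

From now on $n=\sum_{i=1}^rp(\alpha_i)$, which is half of $\dim(Y\times Y')$. It is easy to see that $Z$ is isotropic. The problem is to show that $\dim_zZ\ge n$ at every point $z$. To move $z$ inside $Z$, we filter its modules, match isomorphic composition factors on the two sides, and deform the filtered modules so that matched factors stay equal. Counting equations gives a lower bound for the dimension of this family. The bound passes to $Z$ if nothing is lost when the filtrations are forgotten. We shall prove that every module can be approximated, without changing its composition factors, by modules for which suitable filtrations are unique. The essential case is that of a module whose composition factors are all isomorphic. It is treated in \S 1, and the general case in \S 2.

Several of the methods are borrowed. The dimension estimate in \S 1 is of the kind used by Crawley-Boevey [CB 3], and the induction there follows the argument of Ellingsrud and Lehn for punctual Quot schemes [EL]. Removing a maximal isotypic submodule, as in \S 2, is the device of Lusztig [Lu] and Kashiwara--Saito [KS], extended to quivers with loops by Bozec [Bo]. We also use the following theorem of Baranovsky [Ba]: {\em the variety of pairs of commuting nilpotent complex $k\times k$ matrices is irreducible.}
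\vspace{0.15cm}

{\bf Remark}. The theorem cannot be proved one stratum at a time. Take the quiver with one vertex and $g\ge2$ loops, and $v=2$, $w=1$. Then $\dim\M(v,w)=8g-4$. The points of $\M_0(v,w)$ given by scalar loops and zero framing maps form a stratum of dimension $2g$, and the fiber over each of them is $\mathbf P^{2g-1}$. So the part of $Z$ over this stratum has dimension $6g-2<8g-4$. The theorem says that every such deficient part lies in the closure of the others. For this stratum and its analogues the deficiency comes from a repeated simple factor $S$ with $\dim\Ext^1(S,S)\ge4$. Such simple modules also exist for wild quivers without loops.
\vspace{0.2cm}

\begin{center}
{\bf \S 1. isotypic case}
\end{center}

The words object, subobject, simple and socle refer to $\A$. We write $\hom$ for $\dim\Hom$. Let $\Lambda(\alpha)$ be the variety of objects of $\A$ on the fixed graded space $\C^\alpha$. The group $G(\alpha)=\prod_{i\in I} GL(\alpha_i)$, of dimension $\alpha\cdot\alpha$, acts on it. For an invariant constructible subset $T\subset\Lambda(\alpha)$ put
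$$\delta(T)=\dim T-\alpha\cdot\alpha .$$

We first recall how extensions are described (cf.\ [CB 1, Lemma 1]). Let $N'\in\Lambda(\beta)$ and $N''\in\Lambda(\gamma)$ have matrices $x'$ and $x''$. The matrices
$$\begin{pmatrix}x'&c\\0&x''\end{pmatrix}$$
define a module if and only if
$$\sum_{a\in Q}\bigl(x'_ac_{a^*}+c_ax''_{a^*}-x'_{a^*}c_a-c_{a^*}x''_a\bigr)=0 .$$
These are $\beta\cdot\gamma$ linear equations in $2\beta\cdot\gamma-(\beta,\gamma)$ unknowns. A graded linear map $N'\to N''$ annihilates the left side for all $c$, under the trace pairing, exactly when it is a homomorphism. Hence the space of solutions has dimension
\begin{equation}
\beta\cdot\gamma-(\beta,\gamma)+\hom(N',N'').
\end{equation}
The split extensions form a subspace of dimension $\beta\cdot\gamma-\hom(N'',N')$. Therefore
\begin{equation}
\dim\Ext^1(N'',N')=\hom(N',N'')+\hom(N'',N')-(\beta,\gamma).
\end{equation}

Let $S$ be a simple object of dimension $\sigma$. By (2), $\dim\Ext^1(S,S)=2p(\sigma)$. We call $S$ {\em rigid} if $p(\sigma)=0$. The map $x\mapsto\sum(x_ax_{a^*}-x_{a^*}x_a)$ takes values in the hyperplane of total trace zero, and the above calculation shows that it is a submersion onto this hyperplane at $S$. So $\Lambda(\sigma)$ is smooth at $S$, with
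\begin{equation}
\dim_S\Lambda(\sigma)=\sigma\cdot\sigma+2p(\sigma)-1,
\end{equation}
and the normal space to the orbit of $S$ is $\Ext^1(S,S)$.

Let $T'\subset\Lambda(\beta)$ and $T''\subset\Lambda(\gamma)$ be non-empty invariant constructible sets. Denote by $E(T',T'')\subset\Lambda(\beta+\gamma)$ the set of the above block triangular modules with $N'\in T'$ and $N''\in T''$. It is stable under the block triangular subgroup $P$ of $G=G(\beta+\gamma)$. For a $P$-stable constructible subset $E$ put $\delta_P(E)=\dim E-\dim P$. Since $G\cdot E$ is the image of $G\times_PE$, we have $\delta(G\cdot E)\le\delta_P(E)$.
\vspace{0.2cm}

{\bf Lemma (1.1)}. {\em Put $E=E(T',T'')$ and $b=\delta(T')+\delta(T'')-(\beta,\gamma)$.

(a) If $\hom(N',N'')$ has a constant value $e$ on $T'\times T''$, then $\delta_P(E)=b+e$. If moreover $T'$ and $T''$ are locally closed, then $E$ is a vector bundle over $T'\times T''$.

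(b) If $T'$ and $T''$ are locally closed and irreducible, then $\delta_P\ge b$ for each irreducible component of $E$.}
\vspace{0.15cm}

{\em Proof}. We have $\dim P=\beta\cdot\beta+\gamma\cdot\gamma+\beta\cdot\gamma$, so (a) follows from (1). In (b), $E$ is defined by $\beta\cdot\gamma$ equations in the product of $T'\times T''$ with an affine space of dimension $2\beta\cdot\gamma-(\beta,\gamma)$. Q.E.D.
\vspace{0.2cm}

Fix a simple object $S$ of dimension $\sigma$, and put $g=p(\sigma)$. Let $\N_k\subset\Lambda(k\sigma)$ be the set of objects all of whose composition factors are isomorphic to $S$. It is closed, being a fiber of the map to $\M(k\sigma,\zeta)$. Let $O_k\subset\N_k$ be the orbit of $S^{\oplus k}$. If $S$ is rigid, then $\N_k=O_k$. An object is {\em uniserial} if it has only one composition series.
\vspace{0.2cm}

{\bf Proposition (1.2)}. {\em If $g\ge1$, then $\N_k$ is irreducible and its uniserial objects are dense in it.}
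\vspace{0.15cm}

{\em Proof}. We separate two cases.
\vspace{0.12cm}

$(g=1)$: Choose a germ of a smooth surface in $\Lambda(\sigma)$ through $S$, transversal to the orbit. Let $A=\C[[u,v]]$ be its completed local ring. The germ gives a family of modules $\mathcal S$, free over $A$, whose closed fiber is $S$. The functor
$$\Phi(T)=\mathcal S\otimes_AT$$
from $A$-modules of finite length to $\A$ is exact, and $\Phi(\C)=S$. It is bijective on $\Hom_A(\C,\C)$, and by transversality also on $\Ext^1_A(\C,\C)$. Induction on the lengths of $T$ and $T'$, with the five lemma, shows that $\Phi$ is bijective on $\Hom_A(T,T')$ and injective on $\Ext^1_A(T,T')$.

Formula (2), applied to the quiver with one vertex and one loop, gives
$$\dim\Ext^1_A(T,T')=\hom(T,T')+\hom(T',T).$$
Since $(\sigma,\sigma)=0$, formula (2) gives the same number for $\Ext^1(\Phi T,\Phi T')$. So $\Phi$ is bijective on $\Ext^1$ as well, and its essential image is closed under extensions. Thus $\Phi$ is an equivalence onto the category of objects whose composition factors are all isomorphic to $S$.

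Let $C_k$ be the variety of pairs of commuting nilpotent $k\times k$ matrices. Substitute such a pair for $(u,v)$ in the matrices of $\mathcal S$. Only terms of degree less than $k$ contribute, so we get a morphism $C_k\to\N_k$. By the preceding paragraph, the induced map $G(k\sigma)\times C_k\to\N_k$ is surjective. By Baranovsky's theorem $C_k$ is irreducible, and hence so is $\N_k$. The pairs whose first matrix has a single Jordan block form a dense open subset of $C_k$. They are uniserial $A$-modules, and their images are uniserial objects.
\vspace{0.12cm}

$(g\ge2)$: Put $d_k=(g-1)k(k-1)-1$. For a sequence $h=(h_1,\dots,h_l)$ of positive integers with sum $k$, let $\N(h)\subset\N_k$ be the set of objects whose socle series has the successive quotients $S^{\oplus h_1},\dots,S^{\oplus h_l}$, the socle being $S^{\oplus h_1}$. We consider only those $h$ for which it is non-empty. We have $\N(h_1)=O_{h_1}$ and $\delta(O_{h_1})=-h_1^2$. For $l\ge2$,
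$$\N(h)=\{N\in G\cdot E(O_{h_1},\N(h_2,\dots,h_l))\ ;\ \hom(S,N)=h_1\}.$$
In particular $\N(h)$ is constructible. Here Lemma (1.1)(a) applies with $e=h_1h_2$ and $-(\beta,\gamma)=(2g-2)h_1(k-h_1)$. Induction on $l$ gives
$$\delta(\N(h))\le(g-1)\Bigl(k^2-\sum h_j^2\Bigr)-t(h),\qquad t(h)=\sum h_j^2-\sum h_jh_{j+1}.$$
Note that $2t(h)=h_1^2+\sum(h_j-h_{j+1})^2+h_l^2$. If $h_1\ge2$, then $t(h)\ge2$, and so
\begin{equation}
d_k-\delta(\N(h))\ge(g-1)\sum h_j(h_j-1)+t(h)-1\ge h_1+1 .
\end{equation}

We now prove the proposition, together with the equality $\delta(\N_k)=d_k$, by induction on $k$. For $k=1$ we have $\N_1=O_1$. Assume the assertions for $k$, and put $E=E(O_1,\N_k)$. Then $G\cdot E=\N_{k+1}$. By Lemma (1.1)(b), each component of $E$ satisfies
$$\delta_P\ge-1+d_k+(2g-2)k=d_{k+1}-1 .$$
If $h_1\ge2$, then Lemma (1.1)(a) with $e=h_1$ and the inequality (4) show that the part of $E$ over $\N(h)$ satisfies
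$$\delta_P\le-1+(d_k-h_1-1)+(2g-2)k+h_1=d_{k+1}-2 .$$
So these finitely many parts contain no dense subset of a component of $E$. Their complement lies over the set $\{N''\in\N_k\ ;\ \hom(S,N'')=1\}$, which is a non-empty open subset of the irreducible variety $\N_k$. By Lemma (1.1)(a), this complement is a vector bundle over an irreducible base, with $\delta_P=d_{k+1}$. Hence $E$ is irreducible and $\delta_P(E)=d_{k+1}$.

Let $N''\in\N_k$ be uniserial, with socle $S_0$. The kernel of the restriction map
$$\Ext^1(N'',S)\to\Ext^1(S_0,S)$$
is a quotient of $\Ext^1(N''/S_0,S)$. By (2), a uniserial object $L\in\N_j$ with $j\ge1$ has $\dim\Ext^1(L,S)=2+(2g-2)j$. This is positive and strictly increasing in $j$, so the restriction map is not zero. An extension of $N''$ by $S$ with non-zero restriction has socle $S$, and is therefore uniserial. Thus the uniserial objects are dense in each fiber of $E$ over a uniserial $N''$. By the induction hypothesis they are dense in $E$, and hence in $\N_{k+1}$.

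Finally, $G\times_PE\to\N_{k+1}$ is a surjective map of irreducible varieties. Its fiber over a uniserial object is one point, because such an object has only one simple subobject. So the two varieties have the same dimension, that is, $\delta(\N_{k+1})=d_{k+1}$. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf \S 2. general case}
\end{center}

We call an object a {\em layer} if it is either a simple object which is not rigid, or of the form $S^{\oplus k}$ with $S$ simple and rigid and $k\ge1$. Consider a filtration of an object $M$ whose successive quotients are layers. We call it {\em distinguished} if no other filtration of $M$ has the same sequence of successive quotients up to isomorphism. An object is {\em good} if it has a distinguished filtration. The zero object is good.
\vspace{0.15cm}

{\bf Step 1}. For $M\in\Lambda(\alpha)$, let $\Lambda[M]\subset\Lambda(\alpha)$ be the closed set of objects with the same composition factors as $M$.
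\vspace{0.15cm}

{\bf Lemma (2.1)}. {\em The good objects are dense in $\Lambda[M]$.}
\vspace{0.15cm}

{\em Proof}. We use induction on the length. Any point of $\Lambda[M]$ can play the role of $M$, so it is enough to show that $M\ne0$ lies in the closure of the good objects of $\Lambda[M]$.

Choose a simple subobject $S$ of $M$. Let $N\subset M$ be the largest subobject whose composition factors are all isomorphic to $S$, and let $k$ be its length. Then $\Hom(S,M/N)=0$. So $M/N$ belongs to the invariant open subset
$$U=\{M''\in\Lambda[M/N]\ ;\ \Hom(S,M'')=0\}.$$
We have $\Hom(N',M'')=0$ for all $N'\in\N_k$ and $M''\in U$. By Lemma (1.1)(a), $E=E(\N_k,U)$ is a vector bundle over $\N_k\times U$. It is contained in $\Lambda[M]$, and it contains a point isomorphic to $M$.

The good objects are dense in $U$ by induction. They are dense in $\N_k$ by Proposition (1.2) if $S$ is not rigid, and because $\N_k=O_k$ if $S$ is rigid. Hence the extensions
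$$0\to N'\to M'\to M''\to0$$
with $N'$ and $M''$ good are dense in $E$. It remains to check that such an $M'$ is good.

Join distinguished filtrations of $N'$ and $M''$ into a filtration of $M'$. Suppose that a second filtration has the same sequence of quotients. Its term in the position of $N'$ has length $k$, and all its composition factors are isomorphic to $S$. This term maps to zero in $M''$, so it equals $N'$. The second filtration then induces the distinguished filtrations on $N'$ and on $M''$, and therefore coincides with the first. Q.E.D.
\vspace{0.2cm}

{\bf Step 2}. We estimate the dimension of $Z$ at a point whose modules are good.
\vspace{0.15cm}

{\bf Lemma (2.2)}. {\em Let $z=(M_1,\dots,M_r)\in Z$. If every $M_i$ is good, then $\dim_zZ\ge n$.}
\vspace{0.15cm}

{\em Proof}. Choose a distinguished filtration of each $M_i$. Let $\beta_{i1},\beta_{i2},\dots$ be the dimension vectors of its layers. The objects $M_1\oplus\dots\oplus M_s$ and $M_{s+1}\oplus\dots\oplus M_r$ have the same composition factors. So we can match the non-rigid layers on the first side bijectively with those on the second, in such a way that matched layers are isomorphic. Let $S_1,\dots,S_m$ be the simple objects of the matched pairs, with dimensions $\sigma_1,\dots,\sigma_m$. The $S_\nu$ need not be distinct. Put
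$$u=\sum_i\sum_{j<l}\beta_{ij}\cdot\beta_{il},\qquad
c=\sum_i\sum_{j<l}(\beta_{ij},\beta_{il}),\qquad
\rho=\sum k^2 ,$$
where the last sum runs over all the rigid layers $S^{\oplus k}$ of all the $M_i$.

Choose bases adapted to the filtrations, so that the two diagonal blocks of each matched pair are given by the same matrices. This represents $z$ by a point $w\in\prod\Lambda(\alpha_i)$. Let $W\subset\prod\Lambda(\alpha_i)$ be the locally closed set of tuples satisfying the following conditions.
\vspace{0.1cm}

(i) Each member is block upper triangular with the given block sizes, and the $i$-th member defines a point of $Y_i$.

(ii) The diagonal blocks in the positions of the rigid layers are those of $w$.

(iii) The two diagonal blocks of each matched pair are equal, and are simple objects.
\vspace{0.1cm}

\noindent By (ii) and (iii), the two sides of such a tuple have the same composition factors. So there is a morphism $f:W\to Z$ with $f(w)=z$.

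The diagonal blocks in (iii) vary in open subsets of the $\Lambda(\sigma_\nu)$, whose dimensions are given by (3). Above the diagonal there are $2u-c$ unknowns. The relation defining a module holds automatically on and below the diagonal, and gives $u$ equations above it. The remaining conditions are open. Therefore
\begin{equation}
\dim_wW\ge\sum_\nu\bigl(\sigma_\nu\cdot\sigma_\nu+2p(\sigma_\nu)-1\bigr)+u-c .
\end{equation}

Next we bound the fiber $f^{-1}(z)$ near $w$. At a point $w'$ of this fiber, the $\nu$-th matched block is a composition factor of one of the $M_i$. So it lies in one of finitely many orbits. Orbits of simple objects are closed in $\Lambda(\sigma_\nu)$. Hence, for $w'$ in an open neighborhood of $w$ in the fiber, this block is isomorphic to $S_\nu$ for every $\nu$.

Take such a $w'$, and write $w'=g\cdot w$ with $g=(g_i)\in\prod G(\alpha_i)$. The inverse image under $g_i$ of the standard flag is a filtration of $M_i$ with the same sequence of quotients as the distinguished one. So the two filtrations agree, and $g_i$ is block upper triangular. By (ii), the diagonal block of $g$ at a rigid layer $S^{\oplus k}$ lies in $\operatorname{Aut}(S^{\oplus k})=GL(k)$. By (iii), the two diagonal blocks of $g$ at the $\nu$-th pair differ by an automorphism of $S_\nu$, that is, by a scalar. The elements $g$ with these properties form a group of dimension
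$$u+\rho+\sum_\nu(\sigma_\nu\cdot\sigma_\nu+1).$$
This group contains the scalars $(\C^*)^r$, which fix $w$. Thus
\begin{equation}
\dim_wf^{-1}(z)\le u+\rho+\sum_\nu(\sigma_\nu\cdot\sigma_\nu+1)-r .
\end{equation}

From (5) and (6) we obtain
$$\dim_zZ\ \ge\ \dim_wW-\dim_wf^{-1}(z)\ \ge\ r-c-\rho-\sum_\nu\bigl(2-2p(\sigma_\nu)\bigr).$$
A rigid layer $S^{\oplus k}$ of dimension $\beta$ has $\frac12(\beta,\beta)=k^2$. Each $S_\nu$ occurs as a layer twice, and $\frac12(\sigma_\nu,\sigma_\nu)=1-p(\sigma_\nu)$. Expanding $\alpha_i=\sum_j\beta_{ij}$, we find
$$\sum_i\tfrac12(\alpha_i,\alpha_i)=c+\rho+\sum_\nu\bigl(2-2p(\sigma_\nu)\bigr).$$
Therefore $\dim_zZ\ge r-\sum_i\frac12(\alpha_i,\alpha_i)=n$. Q.E.D.
\vspace{0.2cm}

{\bf Step 3}. We finish the proof of the theorem. The set
$$Z_{\ge n}=\{z\in Z\ ;\ \dim_zZ\ge n\}$$
is closed in $Z$. Let $z=(M_1,\dots,M_r)$ be any point of $Z$. Let $U_i$ be the open subset of $\Lambda[M_i]$ which lies over $Y_i$. Then $\prod U_i$ maps to $Z$, and its image contains $z$. By Lemma (2.1), the tuples of good objects are dense in $\prod U_i$. By Lemma (2.2), they map into $Z_{\ge n}$. Hence $z\in Z_{\ge n}$. It follows that every irreducible component of $Z$ has dimension at least $n$.

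It remains to show that each component $Z_0$ is isotropic. Choose composition series for the modules of a point of $Z$, and this time match all the composition factors of the two sides. The point is then represented by a tuple of block upper triangular modules whose matched diagonal blocks are equal simple objects. There are only finitely many choices of block sizes and of a matching. So $Z$ is covered by the images of finitely many varieties of such tuples. One of them contains a smooth irreducible locally closed subvariety $W_0$ which maps dominantly to the smooth locus of $Z_0$.

On block upper triangular matrices, the form $\sum_{a\in Q}\operatorname{tr}(dx_a\wedge dx_{a^*})$ is the sum of the corresponding forms of the diagonal blocks. In the pull-back of $\omega-\omega'$ to $W_0$, the two blocks of each matched pair contribute the same form with opposite signs. So this pull-back is zero. By generic smoothness of $W_0\to Z_0$, the form $\omega-\omega'$ vanishes on a dense open subset of the smooth locus of $Z_0$, and hence on all of it.

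Thus $Z_0$ is an isotropic subvariety of dimension at least $n$ in a symplectic manifold of dimension $2n$. It is therefore Lagrangian. Q.E.D.
\vspace{0.2cm}

\begin{thebibliography}{Nak 2}

\bibitem[AS]{AS} E. Arbarello, G. Sacc\`a: Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties, Adv. Math. {\bf 329} (2018), 649--703.

\bibitem[Ba]{Ba} V. Baranovsky: The variety of pairs of commuting nilpotent matrices is irreducible, Transform. Groups {\bf 6} (2001), 3--8.

\bibitem[Bo]{Bo} T. Bozec: Quivers with loops and generalized crystals, Compos. Math. {\bf 152} (2016), 1999--2040.

\bibitem[CB 1]{CB1} W. Crawley-Boevey: On the exceptional fibres of Kleinian singularities, Amer. J. Math. {\bf 122} (2000), 1027--1037.

\bibitem[CB 2]{CB2} W. Crawley-Boevey: Geometry of the moment map for representations of quivers, Compositio Math. {\bf 126} (2001), 257--293.

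\bibitem[CB 3]{CB3} W. Crawley-Boevey: Normality of Marsden--Weinstein reductions for representations of quivers, Math. Ann. {\bf 325} (2003), 55--79.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg: Representation theory and complex geometry, Birkh\"auser, 1997.

\bibitem[EL]{EL} G. Ellingsrud, M. Lehn: Irreducibility of the punctual quotient scheme of a surface, Ark. Mat. {\bf 37} (1999), 245--254.

\bibitem[Gi]{Gi} V. Ginzburg: Lectures on Nakajima's quiver varieties, arXiv:0905.0686.

\bibitem[Ka]{Ka} D. Kaledin: Geometry and topology of symplectic resolutions, arXiv:math/0608143.

\bibitem[Ki]{Ki} A. King: Moduli of representations of finite dimensional algebras, Quart. J. Math. {\bf 45} (1994), 515--530.

\bibitem[KS]{KS} M. Kashiwara, Y. Saito: Geometric construction of crystal bases, Duke Math. J. {\bf 89} (1997), 9--36.

\bibitem[Lu]{Lu} G. Lusztig: Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

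\bibitem[Nak 1]{Nak1} H. Nakajima: Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras, Duke Math. J. {\bf 76} (1994), 365--416.

\bibitem[Nak 2]{Nak2} H. Nakajima: Quiver varieties and Kac--Moody algebras, Duke Math. J. {\bf 91} (1998), 515--560.

\bibitem[Nam]{Nam} Y. Namikawa: Deformation theory of singular symplectic $n$-folds, Math. Ann. {\bf 319} (2001), 597--623.

\end{thebibliography}

\end{document}
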